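\documentclass[nofootinbib,onecolumn,amsmath,amssymb,12pt]{revtex4-2}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}

\title{Quasi-Dirac chain: Optimal suppression of scotogenic neutrino mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasi-Dirac fermions suppress the scotogenic neutrino mass by one power of their relative splitting. We show that the same three vectorlike singlets, with different lepton-like charges, suppress it by $(\Delta M/M)^5$ at every loop order and fit the full neutrino mass matrix. With couplings of order one, the splitting rises from about 0.1 keV to 6 GeV, and the lightest fermion can be thermal dark matter. We also prove that the fifth power is optimal. For $n$ singlets and $r$ sizable Yukawa directions, an untuned suppression $\xi$ of the one-loop mass places the theory within a distance $O(\xi^{1/(n-2r+1)})$ of an exact lepton-like symmetry, and this exponent is attained.
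\end{abstract}

\maketitle

\section{Introduction}

The standard model accounts for neither neutrino mass nor dark matter. The scotogenic model \cite{tao,ma} supplies both with a scalar doublet $\eta$ and singlet fermions $N$, all odd under a $Z_2$. The neutrino mass arises at one loop, $m_\nu\sim \la_5h^2v^2/(32\pi^2M)$. Here $h$ is the Yukawa coupling, $\la_5$ splits the neutral components of $\eta$, $M$ is the dark mass scale, and $v=246$ GeV. For $M$ near a TeV the data demand $\la_5h^2\sim10^{-10}$, whereas dark matter favors much larger couplings.

Nga, Thao and Dong \cite{ntd} eased this conflict by arranging six singlets into three quasi-Dirac pairs. The members of a pair cancel in the loop up to their relative splitting $\Delta M/M$. A splitting of $10^{-5}$ then permits $h\sim0.05$ and $\la_5\sim0.01$, with scalar dark matter. Related cancellations appear in Refs.~\cite{bdt,twin}. Cepedello, de la Torre and Masip \cite{ctm} went further, obtaining thermal fermion dark matter and a three-flavor fit with $h=0.4$ and $\la_5=0.7$. Three issues remain.
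\begin{enumerate}
\item The suppression is linear, so the small number is only moved. The fit of Ref.~\cite{ctm} has keV splittings and lepton-number-violating Yukawa couplings of about $10^{-9}$ or less. Its authors note that a larger splitting needs either tuning or a smaller $\la_5$.
\item Higher cancellations are algebraically possible. For the ordinary seesaw, Drewes, Klari\'c and Klose \cite{dkk} expanded the loop function and observed that $n$ nearly degenerate singlets can solve the cancellation conditions up to order $(\Delta M)^{n-1}$. A usable mechanism also needs a symmetry that enforces these conditions, a realistic flavor structure, and control of higher loops.
\item Exactly massless neutrinos in singlet extensions require a conserved lepton number \cite{ks,mpw}. To our knowledge, it is not known how close to such a symmetry a general singlet sector must be when the masses are small but nonzero.
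\end{enumerate}

This work addresses all three. We keep the fields of Ref.~\cite{ntd} and change the lepton-like charges of the three vectorlike fermions from $1:1:1$ to $5:3:1$. The six singlets then form a chain, and the whole neutrino mass matrix is of order $(\Delta M/M)^5$. We next prove a two-sided bound for an arbitrary singlet sector, with the sharp exponent $n-2r+1$. For $r=1$ this is the power anticipated in Ref.~\cite{dkk}. For $n=6$ and $r=3$ it shows that the scheme of Refs.~\cite{ntd,ctm} is the only untuned possibility.

Section~\ref{sec2} constructs the chain and fits the neutrino masses. Section~\ref{sec3} proves the bound. Section~\ref{sec4} treats dark matter and charged lepton flavor violation, and Sec.~\ref{sec5} concludes.

\section{Quasi-Dirac chain scheme}\label{sec2}

We take $n=k+1$ right-handed singlets $N_0,\dots,N_k$ with the lepton-like charges $L$ of Table~\ref{tab1}. For $k=5$ they make up three vectorlike fermions $N_j+N^c_{5-j}$, $j=0,1,2$, of charges $5,3,1$. The model of Ref.~\cite{ntd} consists of three copies of $k=1$.

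\begin{table}[h]
\begin{tabular}{lcccc}
\hline\hline
Field & $SU(2)_L$ & $U(1)_Y$ & $Z_2$ & $L$\\
\hline
$l_{aL}$ & 2 & $-1/2$ & $+$ & $k$\\
$e_{aR}$ & 1 & $-1$ & $+$ & $k$\\
$N_j$ & 1 & $0$ & $-$ & $k-2j$\\
$\phi$ & 2 & $1/2$ & $+$ & $0$\\
$\eta$ & 2 & $-1/2$ & $-$ & $0$\\
\hline\hline
\end{tabular}
\caption{\label{tab1} Leptons and scalars of the chain scheme, with $a=e,\mu,\tau$ and $j=0,\dots,k$.}
\end{table}

The new interactions are
\begin{align}
\mathcal L&\supset y_{aj}\,\bar l_{aL}\eta N_j-\tfrac12\mathcal M_{ij}\bar N^c_iN_j+\mathrm{H.c.},\\
V&\supset\mu_2^2\eta^\dagger\eta+\la_2(\eta^\dagger\eta)^2+\la_3(\phi^\dagger\phi)(\eta^\dagger\eta)+\la_4|\phi^\dagger\eta|^2+\tfrac12\la_5[(\phi\eta)^2+\mathrm{H.c.}].
\end{align}
The components of $\eta=[(S+iA)/\sqrt2,H^-]$ have masses $m^2_{S,A}=\mu_2^2+(\la_3\pm\la_5)v^2/2$ and $m^2_{H^-}=\mu_2^2+(\la_3+\la_4)v^2/2$.

For any set of massive singlets, a unitary rotation turns $\mathcal M$ into a real, symmetric, positive matrix $T$. Let $M_0,\dots,M_{n-1}$ be its eigenvalues and $Y$ the Yukawa matrix in such a basis. The known one-loop mass \cite{tao,ma}, normalized as in Ref.~\cite{ntd}, is
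\be
m_\nu=\frac{Yf(T)Y^T}{32\pi^2},\qquad
f(M)=\la_5v^2\int_0^\infty\frac{s\,ds}{(s+m_S^2)(s+m_A^2)}\,\frac{M}{s+M^2}.\label{mnu}
\ee
The integral gives
\be
f(M)=m_S\,\varphi(M/m_S)-m_A\,\varphi(M/m_A),\qquad \varphi(z)=\frac{\ln z}{z-1}+\frac{\ln z}{z+1}.\label{phi}
\ee
We will use Newton's interpolation formula. For any smooth function $F$,
\be
F(T)=\sum_{l=0}^{n-1}F[M_0,\dots,M_l]\prod_{j<l}(T-M_j),\label{newton}
\ee
where $F[\cdots]$ denotes a divided difference, defined by continuity when masses coincide.

Let $L$ be broken by one small parameter $\ep$ that carries two units of charge, in the manner of Froggatt and Nielsen \cite{fn}. A term that changes $L$ by $2q$ is then at most of order $\ep^{|q|}$:
\be
\mathcal M_{ij}=O(\ep^{|k-i-j|})\,M,\qquad y_{aj}=O(\ep^j).\label{count}
\ee
The neutrino mass operator changes $L$ by $2k$. The insertions in any diagram that generates it obey $|\sum q|=k$, and hence $\sum|q|\geq k$. Therefore $m_\nu=O(\ep^k)$ at every loop order, for any scalar masses.

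To find the coefficient, let $P_{ij}=\delta_{i+j,k}$ and take $\mathcal M=PT$. Here $T$ is real, symmetric, positive and tridiagonal, and it commutes with $P$. Its diagonal conserves $L$, while its links $t_j=T_{j-1,j}$ are $O(\ep M)$. The unitary matrix $U=[(1+P)+i(1-P)]/2$ commutes with $T$ and satisfies $U^T=U$ and $U^2=P$. Thus $U^T\mathcal MU=T$ and $Y=yU$, so that
\be
m_\nu=y\,G\,y^T,\qquad G=\frac{Pf(T)}{32\pi^2},\qquad G_{ij}=O(\ep^{|k-i-j|}).\label{G}
\ee

Let the $\tau$ doublet couple to the first site only, $y_{\tau j}=h\delta_{j0}$. Then $m_{\tau\tau}$ involves the corner element $f(T)_{k0}$. Since $T$ is tridiagonal, $(T^p)_{k0}=0$ for $p<k$, and $(T^k)_{k0}=t_1\cdots t_k$. Only the last term of Eq.~(\ref{newton}) survives, and to all orders in the splitting
\be
m_{\tau\tau}=\frac{h^2}{32\pi^2}\,t_1t_2\cdots t_k\,f[M_0,\dots,M_k].\label{corner}
\ee

A convenient choice is $T=M+\Delta J_x$ with $\Delta=\ep M$, where $J_x$ is the spin-$k/2$ matrix. Its links are $t_j=(\Delta/2)\sqrt{j(k+1-j)}$, a pattern familiar from quantum state transfer \cite{cdel}. The mass eigenstates $\chi_p$ are equally spaced. Because Eq.~(\ref{corner}) holds for any function $f$, their couplings $h_p$ to the $\tau$ doublet follow from the coefficient of $f(M_p)$:
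\be
M_p=M+\Big(p-\frac k2\Big)\Delta,\qquad h_p^2=(-1)^{k-p}\binom kp\frac{h^2}{2^k},\qquad p=0,\dots,k.\label{spec}
\ee
The mean value theorem for divided differences now gives
\be
m_{\tau\tau}=\frac{h^2}{32\pi^2}\Big(\frac\Delta2\Big)^kf^{(k)}(M_*)\quad\text{for some }M_*\in[M_0,M_k].\label{main}
\ee
For $k=1$ and $m_S\simeq m_A$, this reproduces Eq.~(13) of Ref.~\cite{ntd} with $\mu=2\kappa=\Delta/2$ in that paper's notation. For $k=5$ it is proportional to $\Delta^5$, although no two masses are closer than $\Delta$.

We next fit the other entries for $k=5$. Let $m_{ab}$ be any complex symmetric matrix whose entries are at most of the order of $m_{\tau\tau}\neq0$, and fix $h$ and $\ep$ by Eq.~(\ref{main}). Write $e_j$ for the unit vector of site $j$. As $\ep\to0$, both $G_{05}$ and $G_{23}$ tend to $f(M)/32\pi^2\neq0$. The symmetric form $G$ is therefore nondegenerate on the span of $e_0$ and $e_5$. Hence there are unique vectors
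\be
\hat e_j=e_j-a_je_0-b_je_5,\qquad j=2,3,
\ee
that are $G$-orthogonal to $e_0$ and $e_5$. By Eq.~(\ref{G}), $a_j=O(\ep^j)$, $b_j=O(\ep^{5-j})$, and $\hat G_{ij}\equiv\hat e_i^TG\hat e_j=G_{ij}+O(\ep^4)$. For $\alpha=e,\mu$ we set
\be
y_\alpha=\ep^2X_{\alpha2}\hat e_2+\ep^3X_{\alpha3}\hat e_3+z_\alpha e_5,\qquad z_\alpha=\frac{m_{\alpha\tau}}{hG_{05}}=O(\ep^5).\label{fit}
\ee
This reproduces $m_{\alpha\tau}$. The remaining $2\times2$ block requires
\be
(XgX^T)_{\alpha\beta}=\frac{m_{\alpha\beta}-z_\alpha z_\beta G_{55}}{\ep^5},\qquad
g=\begin{pmatrix}\hat G_{22}/\ep&\hat G_{23}\\ \hat G_{23}&\ep\hat G_{33}\end{pmatrix}.\label{block}
\ee
The matrix $g$ is bounded, and $\det g\to-[f(M)/32\pi^2]^2\neq0$. By Takagi factorization, write $g=KK^T$ and the right side of the first equation as $BB^T$. Then $X=BK^{-1}$ is a solution, and it stays bounded as $\ep\to0$. All neutrino masses, angles and phases are thus reproduced exactly at one loop, with couplings that obey Eq.~(\ref{count}).

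Three comments apply.
\begin{enumerate}
\item The charge $L$ would allow $y_{e0}$ and $y_{\mu0}$ of order one. We have assumed instead that only $\tau$ couples strongly. This choice is radiatively stable, because electron and muon numbers are restored when $y_e=y_\mu=0$.
\item The common mass $M$ is protected by the $O(6)$ symmetry present at $\Delta=y=0$. The coupling $h$ shifts the diagonal of $T$ by about $h^2M/16\pi^2$, so a spacing $\ep\gtrsim h^2/16\pi^2$ needs no tuning. We regard $T$ as the renormalized matrix. Equal spacing is a convenience, since Eq.~(\ref{corner}) holds without it.
\item The alternating signs in Eq.~(\ref{spec}) look like a delicate cancellation among six loops. They are the mass-basis form of the selection rule (\ref{count}).
\end{enumerate}

Singlet chains have been used before to generate powers of a small parameter, in multiple seesaws \cite{xz} and clockwork models \cite{htt,ps}. The relevant point here is the physical spectrum. If the three Dirac masses were well separated, the strongly coupled pair would be split by $O(\ep^5M)$, and we would recover the linear mechanism of Ref.~\cite{ntd}. When they agree to $O(\ep M)$, the splittings are generically of first order while $m_\nu$ remains of fifth order. This gives a symmetry reason for a cancellation of the type noticed in Ref.~\cite{dkk}.

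\section{Optimality of the scheme}\label{sec3}

We now drop all assumptions on charges and degeneracy. Fix the following data:
\begin{itemize}
\item the number $n$ of singlets and a mass range $0<M_-<M_+$;
\item a number $r\in\{1,2,3\}$ and a ratio $0<\rho\leq1$;
\item the quartic couplings, with $\la_5\neq0$, and a compact interval $I$ of values of $\mu_2^2$, of nonzero length, on which $m^2_{S,A}>0$.
\end{itemize}
Consider all theories $(Y,T)$ with masses in $[M_-,M_+]$ in which $Y\neq0$ has at least $r$ singular values $\geq\rho\|Y\|$. All matrix norms are operator norms.

The neutrino mass may vanish by accident at one value of $\mu_2^2$. A suppression is untuned if it survives a change of this unrelated parameter. We therefore measure it by
\be
\xi=\frac{32\pi^2M_+}{|\la_5|v^2\|Y\|^2}\,\max_{\mu_2^2\in I}\|m_\nu\|.
\ee
Call a theory $(Y_0,T_0)$ \emph{symmetric} if a real antisymmetric matrix $Q$ satisfies
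\be
[Q,T_0]=0,\qquad Y_0Q=iY_0.\label{sym}
\ee
Then $N\to e^{\theta Q}N$, $(l_L,e_R)\to e^{i\theta}(l_L,e_R)$ is an exact lepton-like symmetry with $\eta$ neutral. The distance from such a symmetry is
\be
d=\inf\,\max\left\{\frac{\|Y-Y_0\|}{\|Y\|},\frac{\|T-T_0\|}{M_+}\right\},
\ee
where the infimum runs over symmetric theories with masses in $[M_-,M_+]$. The choice $Y_0=0$, $T_0=T$ shows that $d\leq1$.

\medskip\noindent\textbf{Theorem.} \emph{There are constants $c,C>0$, depending only on the fixed data, such that for $n\geq2r$}
\be
c\,d^{\,k}\leq\xi\leq C\,d,\qquad k=n-2r+1.\label{thm}
\ee
\emph{Neither exponent can be improved. For $n<2r$ one has $\xi\geq c$.}
\medskip

In the proof we scale to $M_+=\|Y\|=1$. The letter $C$ denotes constants that may change from line to line, and a bar denotes complex conjugation.

\emph{Step 1: the upper bound.} Transposing Eq.~(\ref{sym}) gives $QY_0^T=-iY_0^T$. The matrix $Y_0Qf(T_0)Y_0^T$ then equals both $+i$ and $-i$ times $Y_0f(T_0)Y_0^T$, so a symmetric theory has $m_\nu=0$. Next, $T(s+T^2)^{-1}$ is the average of $(T\pm i\sqrt s)^{-1}$. The resolvent identity bounds its change under $T\to T_0$ by $\|T-T_0\|/(s+M_-^2)$. Equation~(\ref{mnu}) is therefore Lipschitz in $T$, and it is quadratic in $Y$. This gives $\xi\leq Cd$.

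\emph{Step 2: the neutrino mass controls the moments.} We show that
\be
\|YT^pY^T\|\leq C\xi,\qquad p=0,\dots,n.\label{mom}
\ee
Write $m_S^2=a+\zeta$ and $m_A^2=b+\zeta$, where $\zeta=\mu_2^2-\min I$. We first claim that the $n$ functions $\zeta\mapsto f[M_0,\dots,M_l]$, $l=0,\dots,n-1$, are linearly independent on this interval, for any masses.

Suppose a combination with coefficients $c_l$ vanishes. Let $R(s)$ be the same combination of divided differences of $M/(s+M^2)$. Then
\be
0=\int_0^\infty\!\frac{sR(s)\,ds}{(s+a+\zeta)(s+b+\zeta)}
=\int_0^\infty\!dt\,e^{-t\zeta}\,\frac{e^{-bt}-e^{-at}}{a-b}\int_0^\infty\!ds\,e^{-ts}sR(s).
\ee
The integrals converge absolutely because $sR(s)$ is bounded. By analyticity the equation holds for all $\zeta\geq0$. Uniqueness of the Laplace transform, used twice, gives $R=0$.

The functional $F\mapsto\sum_lc_lF[M_0,\dots,M_l]$ is a combination of values and derivatives of $F$ at the distinct masses. If it were nonzero, its highest derivative at some $M_j$ would give $R$ a pole at $s=-M_j^2$ that no other term could cancel. So the functional vanishes. It maps $\prod_{j<l}(M-M_j)$ to $c_l$, so every $c_l$ is zero, which proves the claim.

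Divided differences of a smooth function are continuous in the masses, including at coincidences. Compactness of $[M_-,M_+]^n$ and of the unit sphere of coefficients then gives
\be
\max_l|c_l|\leq\frac{C}{|\la_5|v^2}\max_{\mu_2^2\in I}\Big|\sum_lc_l\,f[M_0,\dots,M_l]\Big|.
\ee
Apply this to each entry of $m_\nu$, expanded by Eq.~(\ref{newton}). It yields $\|Y\prod_{j<l}(T-M_j)Y^T\|\leq C\xi$ for all $l$. Equation~(\ref{newton}) with $F=M^p$ now gives Eq.~(\ref{mom}).

\emph{Step 3: an almost invariant subspace.} We use Gram--Schmidt orthogonalization with a threshold, as in the staircase algorithm of control theory \cite{paige}. After a unitary flavor rotation, the columns $v_1,v_2,v_3$ of $Y^T$ are orthogonal and the first $r$ have length at least $\rho$. Let $q_1,\dots,q_r$ be these $r$ vectors, normalized. By Eq.~(\ref{mom}), $|q_i^Tq_j|\leq C\xi$.

For small $\xi$ the $2r$ vectors $q_i,\bar q_i$ thus have a Gram matrix close to the identity, and they are independent. This is impossible for $n<2r$, which proves $\xi\geq c$ in that case.

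Now let $n\geq2r$. Take $0<\delta\leq1$ with $\delta^k\geq A\xi$, where $A$ is a large constant fixed below. Whenever some $v_a$ or $Tq_i$ has a component of length greater than $\delta$ orthogonal to the vectors already chosen, append that component, normalized.

Put $\ell_i=\max(0,i-r)$. Each new vector costs at most one factor of $T$ and one division by a number larger than $\delta$. Hence $q_i$ is a combination of the vectors $T^pv_a$, $p\leq\ell_i$, with coefficients bounded by $C\delta^{-\ell_i}$. Equation~(\ref{mom}) implies
\be
|q_i^Tq_j|\leq\frac CA\,\delta^{\,k-\ell_i-\ell_j}\qquad\text{whenever }\ell_i+\ell_j\leq k.\label{iso}
\ee

Let $m=\lfloor n/2\rfloor$. If $q_{m+1}$ existed, we could form the $n+1$ vectors $q_1,\dots,q_{m+1},\bar q_1,\dots,\bar q_{n-m}$. Since $\ell_{m+1}+\ell_{n-m}=k$, their Gram matrix differs from the identity by at most $C/A$. For large $A$ they would be independent in $\mathbb C^n$, a contradiction.

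The process therefore stops with at most $m$ vectors. For these, $\ell_i+\ell_j\leq n-2r=k-1$, so Eq.~(\ref{iso}) gives $|q_i^Tq_j|\leq C\delta/A$.

\emph{Step 4: construction of the symmetry.} Collect the $q_i$ as the columns of a matrix $q$, and set $W=(q,\bar q)$. Then $W^\dagger W=1+O(\delta/A)$. For large $A$ the matrix $W'=W(W^\dagger W)^{-1/2}$ has orthonormal columns and equals $W+O(\delta)$. Conjugation exchanges the two halves of $W$, and hence those of $W'$, so $W'=(q',\bar q')$.

The projector $\Pi=q'q'^\dagger$ then obeys $\Pi\bar\Pi=0$, and $\Pi_0=1-\Pi-\bar\Pi$ is a real projector. The stopping rule of Step 3 gives
\be
\|(1-\Pi)Y^T\|\leq C\delta,\qquad\|(1-\Pi)T\Pi\|\leq C\delta.\label{stop}
\ee
Define
\be
Y_0=Y\bar\Pi,\qquad T_0=\Pi T\Pi+\bar\Pi T\bar\Pi+\Pi_0T\Pi_0,\qquad Q=i(\bar\Pi-\Pi).
\ee
The matrix $T_0$ is real and symmetric, with spectrum in $[M_-,M_+]$. The matrix $Q$ is real and antisymmetric, and Eq.~(\ref{sym}) holds. Every block of $T-T_0$ is bounded by Eq.~(\ref{stop}), its conjugate, or their adjoints. Also $(Y-Y_0)^T=(1-\Pi)Y^T$. Thus $d\leq C\delta$.

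Letting $\delta$ decrease to $(A\xi)^{1/k}$ proves the lower bound when $A\xi\leq1$. When $A\xi>1$ it follows from $d\leq1$.

\emph{Step 5: sharpness.} Suppose $d<\rho$, so that the nearest symmetric theories have $\mathrm{rank}\,Y_0\geq r$. The eigenspaces $Q=\pm i$ then have dimension at least $r$. They are orthogonal and conjugate to each other, and $T_0$ has the same spectrum on both. By Weyl's eigenvalue inequality,
\be
T\ \text{has $r$ disjoint pairs of eigenvalues, each split by at most }2d.\label{pairs}
\ee

Couple one flavor to the chain (\ref{spec}) with $k+1$ singlets. Couple $r-1$ other flavors, with the same strength, to exact Dirac fermions whose masses lie away from the chain. This uses $n$ singlets, and Eq.~(\ref{main}) gives $\xi\leq C\Delta^k$. Only $r-1$ disjoint pairs are split by less than $\Delta$, so Eq.~(\ref{pairs}) forces $d\geq\Delta/2$ for small $\Delta$. The exponent $k$ is therefore attained.

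Finally, replace the chain by one pair split by $\Delta$ and $n-2r$ decoupled singlets. Then $d\leq\Delta/2$, while $\|YTY^T\|=\Delta/2$ and Eq.~(\ref{mom}) give $\xi\geq c\Delta$. The exponent $1$ is attained too. This completes the proof.

\medskip
The theorem has the following consequences.
\begin{enumerate}
\item By Eq.~(\ref{pairs}), at least $r$ pairs of singlets have $\Delta M/M=O(\xi^{1/k})$. With six singlets, $k=5,3,1$ for $r=1,2,3$. No choice of parameters with these fields improves on the power found in Sec.~\ref{sec2}.
\item For $n=6$ and $r=3$, $\xi$ and $d$ are comparable. The nearby symmetric theory has three Dirac fermions, each coupled through one chirality. The quasi-Dirac scheme of Refs.~\cite{ntd,ctm} is then necessary as well as sufficient, and so is its tiny splitting.
\item The lower bound also holds in the ordinary seesaw, at one loop and to leading order in active-sterile mixing, with the Higgs mass $m_H^2$ varied in place of $\mu_2^2$. There the $m_H$-dependent part of the neutrino mass is $Ym_H\varphi(T/m_H)Y^T/32\pi^2$, up to an overall sign \cite{pil,gl}. Its difference between $m_H^2=a+\zeta$ and $m_H^2=b+\zeta$ is Eq.~(\ref{mnu}). This gives a quantitative form of the results of Refs.~\cite{ks,mpw}.
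\end{enumerate}

\section{Dark matter and flavor phenomena}\label{sec4}

We illustrate the $k=5$ scheme at one point,
\be
h=1.5,\quad \la_5=\la_3=-\la_4=1.05,\quad \mu_2=500\ \mathrm{GeV},\quad M=400\ \mathrm{GeV},\quad \ep=0.016.\label{bench}
\ee
Here $m_A=m_{H^-}=500$ GeV and $m_S=560$ GeV. The potential is bounded below for $\la_2>0$, and $m_A=m_{H^-}$ removes the one-loop scalar correction to the electroweak $\rho$ parameter. The singlets lie between 384 and 416 GeV, with $\Delta=6.4$ GeV. This spacing is of the size of the radiative shift, since $h^2/16\pi^2=0.014$. The dark matter results below are leading-order analytic estimates.

Leibniz's rule applied to Eq.~(\ref{phi}) gives
\be
\varphi^{(k)}(z)=(-1)^{k+1}k!\sum_{\sigma=\pm1}\frac1{(z+\sigma)^{k+1}}\Bigg[\sum_{j=1}^k\frac{(1+\sigma/z)^j}{j}-\ln z\Bigg].
\ee
One finds $z^4\varphi^{(5)}(z)=13.159$ at $z=5/7$ and $12.892$ at $z=4/5$. Hence $f^{(5)}(M)=0.267/M^4$, and Eq.~(\ref{main}) with $M_*\simeq M$ yields
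\be
m_{\tau\tau}\simeq0.025\ \mathrm{eV}\,\Big(\frac h{1.5}\Big)^2\Big(\frac\Delta{6.4\ \mathrm{GeV}}\Big)^5,
\ee
as required for normal ordering. A single pair with the same couplings has $f'(M)=0.061$, and it gives this mass only for $\Delta\simeq0.11$ keV. The chain raises the allowed splitting by a factor of about $6\times10^7$.

The dark matter is $\chi_0$. Scattering on leptons keeps the six states in relative equilibrium during freeze-out, and the heavier ones decay to $\chi_0$ and leptons long before nucleosynthesis. The $s$-wave process $\chi_p\chi_q\to\tau\bar\tau,\nu\bar\nu$ is proportional to $[\mathrm{Im}(h_ph_q^*)]^2$ \cite{sst}. By Eq.~(\ref{spec}) it occurs for odd $p-q$, with
\be
\sigma_{pq}v_{\rm rel}\simeq\frac{|h_ph_q|^2M^2D^2}{8\pi},\quad
D^2=\frac1{(M^2+m_{H^-}^2)^2}+\frac14\Big(\frac1{M^2+m_S^2}+\frac1{M^2+m_A^2}\Big)^2.
\ee
For $k=1$ this agrees with Eq.~(6) of Ref.~\cite{ctm}. We neglect the $\nu\nu$ channel, which involves the small difference of the $S$ and $A$ propagators. We also neglect scalar coannihilation, whose Boltzmann factor at freeze-out is about $e^{-6.5}$.

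Let $x$ be $M$ divided by the temperature, and put $w=\ep x$. The state $\chi_p$ has thermal weight $\omega_p=e^{-(p-5/2)w}$. The required sums are
\be
\sum_p\omega_p=\frac{\sinh3w}{\sinh(w/2)},\quad
\sum_p\omega_p|h_p|^2=h^2\cosh^5\frac w2,\quad
\sum_p(-1)^p\omega_p|h_p|^2=h^2\sinh^5\frac w2.
\ee
The effective cross section \cite{gs} is therefore $\sigma_0E(w)$, where
\be
\sigma_0=\frac{h^4M^2D^2}{16\pi}=1.79\times10^{-7}\ \mathrm{GeV}^{-2},\quad
E(w)=\Big(\cosh^{10}\frac w2-\sinh^{10}\frac w2\Big)\frac{\sinh^2(w/2)}{\sinh^23w}.
\ee
The standard freeze-out condition is $x_f=\ln[0.038\,g_{\rm eff}M_{\rm Pl}M\sigma_0E/\sqrt{g_*x_f}]$. With $g_{\rm eff}=2\sum_p\omega_p$ and $g_*=86$, it gives $x_f\simeq26$. The abundance is
\be
\Omega h_{100}^2\simeq\frac{M_0}{M}\,\frac{1.07\times10^9\ \mathrm{GeV}^{-1}\,x_f}{\sqrt{g_*}\,M_{\rm Pl}\,\sigma_0\int_0^1E(\ep x_f/u)\,du}\simeq0.12,
\ee
where $h_{100}$ is the reduced Hubble constant. The integrand equals $0$, $0.0036$, $0.0117$, $0.0178$ and $0.0213$ at $u=0,\frac14,\frac12,\frac34,1$, so Simpson's rule gives $0.0108$ for the integral. The result matches the observed density \cite{planck}. A 20\% correction from $p$-wave or other omitted terms would shift the required $h$ by about 5\%.

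Halo particles cannot upscatter across a 6.4 GeV gap. The dipole and charge-radius transitions, which are open for a pair split by a keV or less, are thus closed. Elastic scattering arises at one loop \cite{iyz}, and its amplitudes carry the reduced coupling $|h_0|^2=h^2/32=0.07$.

At the point (\ref{bench}), $m_S$ is the only dark scalar mass that depends on $v$. Its contribution to the $\chi_0$ mass is $M_0(|h_0|^2/32\pi^2)\int_0^1du\,u\ln[m_S^2-(1-u)M_0^2]$, up to a constant. Differentiating with respect to $v$ gives the Higgs coupling $-\frac12\kappa H\bar\chi_0\chi_0$, with
\be
\kappa=\frac{|h_0|^2(\la_3+\la_5)v}{32\pi^2M_0}\Big[1+\frac{1-t}{t}\ln(1-t)\Big]\simeq8.5\times10^{-5},\qquad t=\frac{M_0^2}{m_S^2}.
\ee
With the nucleon scalar form factor $f_{\mathcal N}=0.3$,
\be
\sigma^{\rm SI}\simeq\frac{\kappa^2f_{\mathcal N}^2m_{\mathcal N}^4}{\pi v^2m_H^4}\simeq4\times10^{-51}\ \mathrm{cm}^2.
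\ee
This is far below the LZ limit of about $10^{-47}\ \mathrm{cm}^2$ at this mass \cite{lz}.

Last, consider charged lepton flavor violation. The result of Ref.~\cite{tv}, written in the chain basis, is
\be
\frac{\mathrm{Br}(e_a\to e_b\gamma)}{\mathrm{Br}(e_a\to e_b\nu\bar\nu)}
=\frac{3\alpha_{\rm em} v^4}{32\pi m_{H^-}^4}\Big|\big[y\,F_2(T^2/m^2_{H^-})\,y^\dagger\big]_{ab}\Big|^2
\leq3.6\times10^{-7}\,|y_a|^2|y_b|^2.
\ee
Here $F_2(z)=(1-6z+3z^2+2z^3-6z^2\ln z)/[6(1-z)^4]$ lies between $0$ and $1/6$, $\alpha_{\rm em}=1/137$, and the last step is the Cauchy--Schwarz inequality.

In Eq.~(\ref{block}) the first diagonal entry of $g$ is $0.116$ GeV, the off-diagonal entry is $0.170$ GeV, and the last entry is negligible. Its smaller singular value is then $0.12$ GeV. For $\|m_\nu\|\simeq0.05$ eV we have $\|B\|^2\lesssim0.05$ GeV, so $\|X\|^2\lesssim0.4$ and $|y_e|,|y_\mu|<\ep^2$. For any mixing angles and phases,
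\be
\mathrm{Br}(\mu\to e\gamma)<2\times10^{-21},\qquad \mathrm{Br}(\tau\to e\gamma,\mu\gamma)\lesssim10^{-14}.
\ee
The first is nearly eight orders of magnitude below the MEG II limit of $1.5\times10^{-13}$ \cite{meg}, although $h$ is thirty times the value used in Ref.~\cite{ntd}.

\section{Conclusion and outlook}\label{sec5}

Three vectorlike singlets with lepton-like charges $5:3:1$ suppress the scotogenic neutrino mass by the fifth power of their splitting. The suppression holds at all loop orders and admits a complete neutrino fit. One breaking parameter of about $10^{-2}$ then accommodates $h$ and $\la_5$ of order one, with a thermal fermion relic and negligible flavor violation. The general bound (\ref{thm}) shows that the power is optimal, and that each additional sizable Yukawa direction lowers it by two.

The theorem concerns the one-loop mass with one inert doublet. It fixes the exponents, but we have not evaluated its constants. The benchmark is not a global fit: spin-dependent scattering, collider limits, precision $\tau$ data and the running of the couplings remain to be studied. A gauge completion could identify $\ep$ with the vacuum value of a singlet scalar. The six equally spaced states also suggest a collider signature, since inert scalar decays would start cascades $\chi_p\to\chi_q\tau^+\tau^-$ with endpoints at multiples of $\Delta$.

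\end{document}
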